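# A short proof of the Bernig–Hug formula for the Alesker–Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrating a Schwartz function $g$ over the normal cones of the $k$-faces of a polytope defines a smooth valuation $Z_k(g)$. A short induction on the dimension shows that the Alesker–Fourier transform sends $Z_k(g)$ to $Z_{n-k}(\hat g)$. When $g$ is a harmonic polynomial times a Gaussian, this is the Bernig–Hug formula for spherical valuations. The proof treats even and odd valuations together and uses neither representation theory nor differential forms.

## 1. Introduction

Let $V$ be a Euclidean space of dimension $n\ge2$ with unit sphere $S^{n-1}$, and put $\omega_d=2\pi^{d/2}/\Gamma(d/2)$. Let $S_k(K,\cdot)$ be the $k$-th area measure of a compact convex set $K\subset V$. For $f\in C^\infty(S^{n-1})$ and $0\le k\le n-1$, the formula
$$
\mu_{k,f}(K)=\binom{n-1}{k}\frac1{\omega_{n-k}}\int_{S^{n-1}}f\,dS_k(K,\cdot)
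$$
defines a smooth translation invariant valuation. Let $\mathbb F$ denote the Alesker–Fourier transform. We reprove the main theorem of Bernig and Hug [BH, Theorem 1].

**Theorem A.** *If $1\le k\le n-1$ and $f$ is a spherical harmonic of degree $s\neq1$, then*
$$
\mathbb F\mu_{k,f}=i^s\,
\frac{\Gamma\left(\frac{n-k}2\right)\Gamma\left(\frac{s+k}2\right)}
{\Gamma\left(\frac k2\right)\Gamma\left(\frac{s+n-k}2\right)}\,\mu_{n-k,f}.
$$

(For $s=1$ both valuations vanish.)

### Previous work

Bernig and Hug use the multiplicity-one theorem of Alesker, Bernig and Schuster [ABS] to show that the two valuations are proportional. They obtain a recursion in $s$ from the Rumin differential, the Poincaré pairing and the action of $\mathfrak{sl}(n)$. For odd $s$, they start the recursion using Crofton formulas for tensor valuations.

The simplest earlier proof we know is due to Kotrbatý and Wannerer [KW], and it covers the non-spherical $\mathrm{SO}(n)$-types as well. It also rests on [ABS]. They represent highest weight vectors by differential forms, compute their pullbacks and pushforwards, and so reduce the determination of the constant to the plane.

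A link between $\mathbb F$ on spherical valuations and the classical Fourier transform was observed by Dorrek and Schuster [DS] and by Goodey, Hug and Weil [GHW]. Faifman and Wannerer [FW] later described $\mathbb F$ in general as the Fourier transform of a current built from the Rumin differential. They suggest that this might simplify [BH], but do not attempt it. We do not use their description.

### What is new

For a Schwartz function $g\in\mathcal S(V)$, put
$$\hat g(\xi)=\int_V g(x)e^{2\pi i\langle x,\xi\rangle}dx .$$
Define $Z_n(g)=g(0)\operatorname{vol}_n$ and, for $0\le k\le n-1$,
$$
Z_k(g)(K)=\binom{n-1}{k}\int_{S^{n-1}}\left(\int_0^\infty g(ry)\,r^{n-k-1}dr\right)dS_k(K,y).\tag{1}
$$
The inner integral is smooth in $y$, so $Z_k(g)$ is a smooth valuation of degree $k$.

**Theorem B.** *For all $g\in\mathcal S(V)$ and $0\le k\le n$,*
$$\mathbb F Z_k(g)=Z_{n-k}(\hat g).$$

Our contribution is this formulation, which contains no constants, together with its direct proof. Theorem A follows by substituting one function $g$.

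The idea of descending to the plane is taken from [KW]. Our proof removes the two main ingredients of that argument.

* **No multiplicity-one theorem.** Theorem B can be tested on every hyperplane, so we need not know in advance that two valuations are proportional. The Klain–Schneider theorem suffices. It is much more elementary than [ABS], and it is already used in the construction of $\mathbb F$.
* **No computation with forms.** The pullback and the pushforward of $Z_k(g)$ are both read off from the faces of a prism.

Sections 2 and 3 contain the whole proof. As a supplement, Section 4 gives a short proof of the second main theorem of [BH], on tensor valuations.

## 2. Background

Let $\mathrm{Val}^\infty_k(V)$ be the space of smooth, translation invariant, complex valued valuations that are homogeneous of degree $k$. We identify $V^*$ with $V$ and use Euclidean Lebesgue measure on all subspaces.

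We take Alesker's transform as given and use three of its basic properties. For (F1) and (F2) see [A1, §0.1] and [A2]. For (F3) see [A1, §§3.2, 6.2]; it is restated in [KW, Theorem 3.12] and [FW, Theorems 1.4, 1.5].

**(F1) Inversion.** The map $\mathbb F=\mathbb F_V:\mathrm{Val}_k^\infty(V)\to\mathrm{Val}_{n-k}^\infty(V)$ is a linear bijection with $(\mathbb F^2\phi)(K)=\phi(-K)$. It interchanges the Euler characteristic $\chi$ and $\operatorname{vol}_n$.

**(F2) Definition in the plane.** If $n=2$ and $f=\sum_{m\in\mathbb Z}c_me^{im\theta}$ is smooth, then $\mathbb F$ sends $\int f\,dS_1$ to $\int\tilde f\,dS_1$, where $\tilde f=\sum_m i^{|m|}c_me^{im\theta}$.

This is Alesker's rule: rotate the argument by $\pi/2$, then change the sign of the modes with $m$ odd and negative. The modes $m=\pm1$ contribute nothing to either valuation.

**(F3) Restriction corresponds to pushforward.** Let $u$ be a unit vector and $H=u^\perp$. For a smooth valuation $\phi$ on $V$, the restriction $\phi|_H$ and the pushforward
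$$
(\pi_*\phi)(K)=\frac{d}{dt}\Big|_{t=0^+}\phi(K+[0,tu]),\qquad K\subset H,
$$
are smooth valuations on $H$, and $\mathbb F_H(\phi|_H)=\pi_*(\mathbb F_V\phi)$.

We also need three classical facts.

**The Klain–Schneider theorem** [K, S1]. A continuous translation invariant valuation that vanishes on all compact convex sets of dimension less than $n$ has the form $c\operatorname{vol}_n+\int f\,dS_{n-1}$, with $f$ continuous and odd. In particular, *an element of $\mathrm{Val}_k^\infty(V)$ with $k\le n-2$ is determined by its restrictions to hyperplanes.*

**Area measures of polytopes** [S2, §4.2]. Let $P$ be a polytope, and let $N(P,F)$ be its normal cone at a face $F$. Then $\binom{n-1}{k}S_k(P,\cdot)$ is the sum, over the $k$-faces $F$, of $\operatorname{vol}_k(F)$ times the $(n-k-1)$-dimensional Hausdorff measure on $N(P,F)\cap S^{n-1}$. By polar coordinates, (1) therefore becomes
$$
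Z_k(g)(P)=\sum_{\dim F=k}\operatorname{vol}_k(F)\int_{N(P,F)}g,\tag{2}
$$
where each cone carries $(n-k)$-dimensional Lebesgue measure. We count $P$ as a face of itself. Formula (2) also holds for $k=n$, with $\int_{\{0\}}g=g(0)$. Gaussian integrals over normal cones are a familiar way of writing external angles and Minkowski tensors; see [M].

**Hecke's identity** [SW, Theorem IV.3.4]. Put $\gamma(x)=e^{-\pi|x|^2}$. If $p$ is a harmonic polynomial, homogeneous of degree $s$, then with our sign convention
$$
\widehat{p\gamma}=i^s\,p\gamma.\tag{3}
$$

Finally, we note the elementary integral
$$
\int_0^\infty r^{d-1}e^{-\pi r^2}dr=\frac1{\omega_d}\qquad(d>0).\tag{4}
$$

## 3. The proof

For a hyperplane $H=u^\perp$ with $|u|=1$, and for $g\in\mathcal S(V)$, define $g_H\in\mathcal S(H)$ by $g_H(x)=\int_{\mathbb R}g(x+ru)\,dr$. Fubini's theorem gives
$$
\widehat{g_H}=\hat g|_H.\tag{5}
$$
A superscript $H$ marks objects formed inside $H$.

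**Lemma.** *For $1\le k\le n-1$,*
$$
Z_k(g)|_H=Z_k^H(g_H)\qquad\text{and}\qquad \pi_*Z_k(g)=Z^H_{k-1}(g|_H).
$$

*Proof.* Let $P\subset H$ be a polytope and $t>0$. The prism $P+[0,tu]$ has two kinds of $k$-faces.

* Each $k$-face $F$ of $P$ gives the faces $F$ and $F+tu$. Their normal cones are the two halves of $N^H(P,F)+\mathbb Ru$ on either side of $H$.
* Each $(k-1)$-face $G$ of $P$ gives the face $G+[0,tu]$. It has volume $t\operatorname{vol}_{k-1}(G)$ and normal cone $N^H(P,G)$.

By (2) and Fubini's theorem,
$$
Z_k(g)(P+[0,tu])=Z_k^H(g_H)(P)+t\,Z^H_{k-1}(g|_H)(P).
$$
By continuity this holds for all compact convex $P\subset H$ and all $t\ge0$. Take the value and the derivative at $t=0$. ∎

### Proof of Theorem B

Since $Z_0(g)=\hat g(0)\chi$, the cases $k=0$ and $k=n$ follow from (F1) and Fourier inversion. For $1\le k\le n-1$ we use induction on $n$.

**The plane.** Let $n=2$ and put $Rg(y)=\int_0^\infty g(ry)\,dr$ for $y\in S^1$. Then $Z_1(g)=\int Rg\,dS_1$. For $g,h\in\mathcal S(\mathbb R^2)$, polar coordinates give
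$$
\int_{S^1}Rg\cdot Rh=\int_0^\infty\!\!\int_{\mathbb R^2}g(x)h(tx)\,dx\,dt,
$$
and the integrals converge absolutely. The Fourier transform of $h(t\,\cdot)$ is $t^{-2}\hat h(\cdot/t)$. The formula $\int\hat g\,w=\int g\,\hat w$ and the substitution $t\mapsto1/t$ now give
$$
\int_{S^1}R\hat g\cdot Rh=\int_0^\infty\!\!\int_{\mathbb R^2}g(x)\,\hat h(x/t)\,dx\,\frac{dt}{t^2}=\int_{S^1}Rg\cdot R\hat h.\tag{6}
$$
For $m\in\mathbb Z$, take $h=p\gamma$ with the harmonic polynomial $p(re^{i\theta})=r^{|m|}e^{-im\theta}$. Then $Rh$ is a nonzero multiple of $e^{-im\theta}$, and $\hat h=i^{|m|}h$ by (3). So (6) says that the $m$-th Fourier coefficient of $R\hat g$ is $i^{|m|}$ times that of $Rg$. By (F2), $\mathbb FZ_1(g)=Z_1(\hat g)$.

**The induction step.** Let $n\ge3$, and suppose first that $1\le k\le n-2$. Put $\psi=\mathbb F^{-1}Z_{n-k}(\hat g)\in\mathrm{Val}_k^\infty(V)$. For every linear hyperplane $H$,
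$$
\begin{aligned}
\mathbb F_H(\psi|_H)&=\pi_*Z_{n-k}(\hat g)&&\text{by (F3)}\\
&=Z^H_{n-1-k}\big(\widehat{g_H}\big)&&\text{by the Lemma and (5)}\\
&=\mathbb F_H\,Z_k^H(g_H)&&\text{by induction}\\
&=\mathbb F_H\big(Z_k(g)|_H\big)&&\text{by the Lemma.}
\end{aligned}
$$
Thus $\psi$ and $Z_k(g)$ agree on every hyperplane. By the Klain–Schneider theorem they are equal, which is the claim.

For $k=n-1$, apply the case $k=1$, just proved, to $\hat g$. Since $\hat{\hat g}(x)=g(-x)$, formula (2) and (F1) give
$$
\mathbb FZ_1(\hat g)=Z_{n-1}(\hat{\hat g})=\mathbb F^2Z_{n-1}(g).
$$
Cancelling $\mathbb F$ completes the induction. ∎

### Proof of Theorem A

Let $p$ be the homogeneous harmonic polynomial of degree $s$ that extends $f$. By (1) and (4), for $1\le j\le n-1$,
$$
Z_j(p\gamma)=\frac{\omega_{n-j}}{\omega_{n-j+s}}\,\mu_{j,f}
=\pi^{-s/2}\,\frac{\Gamma\left(\frac{s+n-j}2\right)}{\Gamma\left(\frac{n-j}2\right)}\,\mu_{j,f}.
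$$
Theorem B and (3) give $\mathbb FZ_k(p\gamma)=i^sZ_{n-k}(p\gamma)$. This reads
$$
\frac{\Gamma\left(\frac{s+n-k}2\right)}{\Gamma\left(\frac{n-k}2\right)}\,\mathbb F\mu_{k,f}
=i^s\,\frac{\Gamma\left(\frac{s+k}2\right)}{\Gamma\left(\frac k2\right)}\,\mu_{n-k,f},
$$
which is Theorem A. ∎

## 4. Supplement: the algebra of tensor valuations

The translation invariant Minkowski tensors are
$$
\Phi_{k,s}(K)=\binom{n-1}{k}\frac1{\omega_{n-k+s}\,s!}\int_{S^{n-1}}y^s\,dS_k(K,y)\in\operatorname{Sym}^sV\qquad(0\le k<n),
$$
together with $\Phi_{n,0}=\operatorname{vol}_n$ and $\Phi_{n,s}=0$ for $s>0$. Area measures have centroid $0$, so $\Phi_{k,1}=0$. Let $Q$ be the metric tensor. The transform $\mathbb F$, the Alesker product and the Bernig–Fu convolution act on the scalar coefficients, and tensors are multiplied symmetrically.

We use two more standard facts. The first is $\mathbb F(\phi\cdot\psi)=\mathbb F\phi*\mathbb F\psi$ [A1, §0.1]. For the second, extend the mixed volume $\mathsf V$ multilinearly from support functions to smooth functions on the sphere, and put
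$$
M(f_1,\dots,f_k)(K)=\frac{n!}{(n-k)!}\,\mathsf V(K[n-k],f_1,\dots,f_k).
$$
Brackets denote repetition. By [BF], for $k+l\le n$,
$$
M(f_1,\dots,f_k)*M(h_1,\dots,h_l)=M(f_1,\dots,f_k,h_1,\dots,h_l).\tag{7}
$$

For $k,l\ge1$ and $s,t\ge0$, set $C_{k,l}^{s,t}=0$ if $s+t=1$, and otherwise
$$
C_{k,l}^{s,t}=\frac{kl}{k+l}\binom{k+l}k\binom{s+t}s\frac{\omega_{k+l+s+t}}{\omega_{k+s}\,\omega_{l+t}}\cdot\frac{(1-s)(1-t)}{1-s-t}.
$$

**Theorem C** ([BH, Theorem 2]). *For $0\le k\le n$,*
$$
\mathbb F\Phi_{k,s}=i^s\sum_{j=0}^{\lfloor s/2\rfloor}\frac{(-1)^j}{(4\pi)^jj!}\,Q^j\,\Phi_{n-k,s-2j}.\tag{8}
$$
*For $k,l\ge1$ with $k+l\le n$,*
$$
\Phi_{n-k,s}*\Phi_{n-l,t}=C_{k,l}^{s,t}\,\Phi_{n-k-l,s+t},\tag{9}
$$
$$
\Phi_{k,s}\cdot\Phi_{l,t}=\sum_{p,q,r}\frac{(-1)^r}{p!\,q!\,r!}\,C_{k,l}^{s-2p,\,t-2q}\Big(\frac Q{4\pi}\Big)^{p+q+r}\Phi_{k+l,\,s+t-2(p+q+r)}.\tag{10}
$$
*The last sum is over $p,q,r\ge0$ with $2p\le s$, $2q\le t$ and $2(p+q+r)\le s+t$.*

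The summation indices $(i,m,a)$ of [BH] are our $(p,\,p+q,\,p+q+r)$. When $k=0$ or $l=0$, the left sides of (9) and (10) are immediate, since one factor is a constant tensor times the unit, $\operatorname{vol}_n$ or $\chi$ respectively.

*Proof.* A symmetric tensor $T$ of rank $s$ is determined by the polynomial $v\mapsto\langle T,v^s\rangle$. Under this correspondence, products go to products and $Q$ goes to $|v|^2$. Fix $v\ne0$ and put $\ell(x)=\langle v,x\rangle$.

*Fourier transform.* By (1) and (4), $\langle\Phi_{k,s},v^s\rangle=Z_k(\ell^s\gamma/s!)$. Completing the square gives
$$
\widehat{e^{z\ell}\gamma}=e^{z^2|v|^2/(4\pi)}\,e^{iz\ell}\gamma .
$$
Comparing coefficients of $z^s$ and applying Theorem B yields (8).

*Convolution.* If $s+t=1$, both sides of (9) vanish, so assume $s+t\ne1$. By the integral formula for mixed volumes,
$$
\langle\Phi_{n-k,s},v^s\rangle=\frac{M(\ell^s,1[k-1])}{(k-1)!\,s!\,\omega_{k+s}}.
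$$
In view of (7), it suffices to prove
$$
(1-s-t)\,M(\ell^s,\ell^t)=(1-s)(1-t)\,M(\ell^{s+t},1).\tag{11}
$$

Suppose $n\ge3$. For smooth functions on the sphere,
$$
\mathsf V(f_1,\dots,f_n)=\frac1n\int_{S^{n-1}}f_1\,\mathsf D(D^2f_2,\dots,D^2f_n).
$$
Here $\mathsf D$ is the mixed discriminant, and $D^2f(y)$ is the Hessian of the $1$-homogeneous extension of $f$, restricted to $y^\perp$ [S2, §§2.5, 5.3].

Take $y\in S^{n-1}$ with $\ell(y)\ne0$. Let $w$ be the projection of $v$ to $y^\perp$, and put $A=w\otimes w/\ell(y)^2$. Differentiating $\ell(x)^s|x|^{1-s}$ twice gives
$$
D^2\ell^s=(1-s)\,\ell^s\,(I-sA).
$$
Since $A$ has rank at most one, $\mathsf D(A,A,\dots)=0$. Therefore
$$
\mathsf D(I-sA,\,I-tA,\dots)=\mathsf D(I-(s+t)A,\,I,\dots).
$$
Taking $f_1$ to be the support function of $K$, we obtain (11) for all $K$ with smooth support function. By continuity it holds for all $K$.

The case $n=2$ of (11) is the case $n=3$ evaluated at $K=[0,e_3]$, because $3\mathsf V([0,e_3],f_1,f_2)=\mathsf V(f_1|_{S^1},f_2|_{S^1})$.

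*Product.* By (F1), $\mathbb F^{-1}\Phi_{k,s}$ is given by (8) with $i^{-s}$ in place of $i^s$. Substitute this, (8) and (9) into
$$\Phi_{k,s}\cdot\Phi_{l,t}=\mathbb F^{-1}(\mathbb F\Phi_{k,s}*\mathbb F\Phi_{l,t}).$$
Use the indices $p,q$ for the two inner transforms and $r$ for the outer one. The signs multiply to
$$i^{s+t}(-1)^{p+q}\,i^{-(s+t-2p-2q)}(-1)^r=(-1)^r,$$
which gives (10). ∎
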